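\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title[Comparing the realizations of symmetric transverse sets]{A short proof of the comparison theorem for the realizations of symmetric transverse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\renewcommand{\thepart}{\Roman{part}}
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hs}{\widehat{\square}}
\newcommand{\LL}{\widehat{\mathcal{L}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\partial}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
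\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\TT}{T}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Gaucher proved that the natural realization of symmetric transverse sets as flows is an m-realization functor, and that it agrees up to homotopy with every q-realization functor on the cofibrant symmetric transverse sets. A short proof of this theorem is given. It uses neither c-Reedy categories nor the precubical case. The main step concerns the inclusion of the decomposable natural $d$-paths of a cube into all its natural $d$-paths. An explicit formula shows that this inclusion is a retract of the product of a contractible space with the inclusion of a union of faces into the Birkhoff polytope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
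\tableofcontents

\part*{Introduction}

\subsection*{Presentation}

Symmetric transverse sets are precubical sets with additional operators, which permute the axes of a cube or fold it without changing the elapsed time. They originate in the semantics of process algebra \cite{symcub}. Such an object can be turned into a flow, that is to say into a topological semicategory, in two ways. A q-realization replaces each cube by a cofibrant resolution of the poset $\{0<1\}^n$. The natural realization uses actual paths in $[0,1]^n$, the natural $d$-paths of Raussen \cite{trace}. The purpose of this note is to give a short proof of the main theorem of \cite{DD}, in which Gaucher compares the two constructions.

\begin{thmN} (Theorem~\ref{main}; \cite[Proposition~7.3 and Theorem~7.4]{DD})
The natural realization $|-|_{nat}$ of symmetric transverse sets extends that of precubical sets and is an m-realization functor. Every q-realization functor $|-|_q$ is connected to it by natural transformations
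\[|-|_q\Longleftarrow F\Longrightarrow |-|_{nat}\]
which are bijective on states, where $F$ is an m-realization functor. When $K$ is cofibrant, for instance free on a precubical set, the induced maps
\[\PP_{\alpha,\beta}|K|_q\longleftarrow \PP_{\alpha,\beta}F(K)\longrightarrow \PP_{\alpha,\beta}|K|_{nat}\qquad(\alpha,\beta\in K_0)\]
are homotopy equivalences of m-cofibrant spaces. The choice $F=|-|_q$ is possible whenever $|-|_q$ is a cofibrant q-realization functor.
\end{thmN}

The original proof has three substantial inputs.
\begin{enumerate}
\item That $|-|_{nat}$ takes the boundary inclusions to m-cofibrations is imported, through a cofinality argument, from the precubical case \cite[Theorem~5.9]{natural}. The latter paper relies in turn on Ziemia\'nski's study of the spaces of natural $d$-paths \cite{Z}.
\item The functor $F$ is obtained by showing that the category of cubes is c-Reedy in the sense of Shulman \cite{Shulman}, by computing its latching and matching objects, and by comparing the c-Reedy, projective and injective model structures.
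\item That an m-cofibrant flow has m-cofibrant spaces of execution paths is \cite[Theorem~8.7]{six}, which rests on the analysis of q-cofibrant flows in \cite{leftproper}.
\end{enumerate}
The later extensions to thick categories of cubes \cite{thick} and to c-direct categories \cite{cdirect} also go through the c-Reedy model structure.

None of these inputs is used here. The second one is replaced by an adjunction (Proposition~\ref{exists}), and the third one is reproved in one paragraph (Proposition~\ref{paths}). The first one is the geometric heart of the theorem. It is deduced from the following elementary fact, in which $N_n$ is the space of natural $d$-paths of $[0,1]^n$ and $\de N_n$ consists of those meeting an intermediate vertex.

\begin{thmN} (Theorem~\ref{retract})
Let $B_n$ be the polytope of doubly stochastic $n\times n$ matrices. There is a union $D_n$ of faces of $B_n$ such that the inclusion $\de N_n\subset N_n$ is a retract of the inclusion $D_n\times N_n\subset B_n\times N_n$.
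\end{thmN}

Since $N_n$ is convex, the lifting property needed for $\de N_n\subset N_n$ reduces to that of a finite CW-pair. The homotopy type of $\de N_n$ never has to be determined.

The retraction appears to be new. The other ideas have the following sources. The pair $(N_n,\de N_n)$ and the reduction to it come from \cite{natural}. Raussen replaces tame $d$-paths, up to homotopy, by piecewise linear paths with corners on prescribed hyperplanes \cite[Section~7]{taming}, and the map $N_n\to B_n$ used below is in this spirit. The retraction is a slicing function for this map in the sense of Hurewicz and Steenrod \cite{HS}. Section~\ref{sec-threshold} uses the threshold decomposition familiar from the Lov\'asz extension \cite{Lovasz} and from stack filters \cite{stack}. The adjunction of Proposition~\ref{exists} is the usual argument for weighted colimits of projective cofibrant diagrams, see \cite{Gambino}. Finally, the lifting and the induction on cells in Theorem~\ref{compare} are standard, and they are kept from \cite[Section~6]{DD}.

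\subsection*{Outline of the paper}

Part~\ref{part-geo} does not involve flows. Section~\ref{sec-cell} describes the cells of a free symmetric transverse set. Section~\ref{sec-threshold} extends the cotransverse maps to the topological cubes. Section~\ref{sec-birkhoff} constructs the retraction.

Part~\ref{part-rea} deals with realization functors. Section~\ref{sec-rea} compares a cofibrant q-realization functor with an arbitrary m-realization functor. Section~\ref{sec-nat} shows that the natural realization is an m-realization functor and proves the main theorem.

\subsection*{Prerequisites and notations}

As in \cite{DD}, $\Top$ is the category of $\Delta$-generated spaces, with or without the $\Delta$-Hausdorff condition \cite[Section~2 and Appendix~B]{leftproper}. It is cartesian closed, with internal hom $\TOP(-,-)$. It contains every metrizable locally path-connected space \cite[Proposition~3.11]{CSW}. The copower and the power of an object $X$ by a set $S$ are written $S.X$ and $X^S$. Apart from the model structures needed to state the theorem, which are recalled in Section~\ref{sec-rea}, only the following general facts are used.

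\begin{itemize}
\item[(A)] In the m-model structure of $\Top$, the trivial fibrations are the Hurewicz fibrations which are weak homotopy equivalences, and the cofibrant objects are the spaces homotopy equivalent to a CW-complex \cite[Theorem~2.1 and Corollary~3.7]{Cole}. By Whitehead's theorem, a weak homotopy equivalence between such spaces is a homotopy equivalence.
\item[(B)] The natural map $|\Sing Z|\to Z$ is a weak homotopy equivalence from a CW-complex, and the functor $|\Sing(-)|$ preserves finite products. See \cite[Theorem~3.6.7 and Lemma~3.1.8]{Hovey}. The proof of this lemma applies to $\Top$ by cartesian closedness.
\item[(C)] In a model category, an objectwise weak equivalence between two diagrams of cofibrant objects induces a weak equivalence of colimits in the following two cases: both diagrams are spans $X\leftarrow A\to B$ in which $A\to B$ is a cofibration \cite[Lemma~5.2.6]{Hovey}; both are continuous transfinite sequences of cofibrations \cite[Corollary~5.1.6 and Lemma~1.1.12]{Hovey}.
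\end{itemize}

\subsection*{Warnings}

A natural $d$-path between two vertices of $[0,1]^n$ is regarded here as a path of $[0,1]^n$, whereas \cite{DD} writes it in the coordinates of the face spanned by these vertices. Proposition~\ref{basic}(3) translates between the two conventions. The letter $h$ always denotes the height function: the h-model structures play no role.

\part{Geometric study of the cubes}
\label{part-geo}

\section{Cellular symmetric transverse set}
\label{sec-cell}

\begin{nota}
For $n\geq 0$, the sets $[n]=\{0,1\}^n\subset[0,1]^n\subset\mathbb{R}^n$ carry the product order. The least and greatest elements of $[n]$ are $0_n$ and $1_n$. The \emph{height} of $x\in\mathbb{R}^n$ is $h(x)=x_1+\dots+x_n$.

Let $\alpha\leq\beta$ in $[n]$ and $k=h(\beta)-h(\alpha)$. The map $\delta_{\alpha,\beta}:[k]\to[n]$ writes its $k$ arguments, in order, in the places where $\alpha$ and $\beta$ differ, and copies $\alpha$ elsewhere. It is an isomorphism of posets onto the interval $[\alpha,\beta]$. These maps form the category $\square$.
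\end{nota}

\begin{defn} \cite{symcub,DD}
A map $f:[m]\to[n]$ is \emph{cotransverse} if it is strictly increasing and preserves the covering relation. Equivalently, $f$ is nondecreasing and
\begin{equation}\label{height}
h(f(x))=h(f(0_m))+h(x)\quad\text{for all }x\in[m].
\end{equation}
This forces $m\leq n$. The cotransverse maps form a category $\hs$ which contains $\square$.
\end{defn}

\begin{prop} \label{factor} \cite[Proposition~3.1.14]{symcub}
Composition is a bijection
\[\square([k],[n])\times\hs([k],[k])\longrightarrow\hs([k],[n]).\]
\end{prop}

\begin{proof}
Let $f:[k]\to[n]$ be cotransverse, $\alpha=f(0_k)$ and $\beta=f(1_k)$. The image of $f$ lies in $[\alpha,\beta]$, and $h(\beta)-h(\alpha)=k$. Hence $f=\delta_{\alpha,\beta}\psi$ with $\psi$ nondecreasing and height-preserving. In any factorization $f=\delta\psi$, the map $\psi$ fixes $0_k$ and $1_k$ by \eqref{height}. Thus $\delta=\delta_{\alpha,\beta}$, and $\psi$ is determined because $\delta$ is injective.
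\end{proof}

\begin{defn}
\emph{Precubical sets} and \emph{symmetric transverse sets} are the presheaves on $\square$ and on $\hs$ respectively. The representable ones are written $\square[n]$ and $\hs[n]$. The restriction functor has a left adjoint $\LL:\square^{op}\Set\to\hs^{op}\Set$, and $\LL(\square[n])\cong\hs[n]$ by the Yoneda lemma.

For a presheaf $K$, put $K_n=K([n])$, and let $K_{<n}$ be the subpresheaf of the cubes of dimension less than $n$. Put $\de\hs[n]=\hs[n]_{<n}$. To \emph{attach an $n$-cell} is to take a pushout along $\de\hs[n]\subset\hs[n]$. The \emph{cellular} symmetric transverse sets are those built from $\varnothing$ by a transfinite sequence of cell attachments. The \emph{cofibrant} ones are their retracts.
\end{defn}

\begin{prop} \label{cells}
For every precubical set $K$, the symmetric transverse set $\LL(K)$ is cellular. Moreover, $\de\hs[n]$ is built from cells of dimension less than $n$.
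\end{prop}

\begin{proof}
Consider the natural map $K_k\times\hs([k],[k])\to\LL(K)_k$ taking $(c,\psi)$ to $\psi^*(c)$. Both sides preserve colimits in $K$, and the map is bijective for $K=\square[n]$ by Proposition~\ref{factor}. It is therefore always bijective. It follows that
\[
\begin{CD}
K_k.\de\hs[k] @>>> \LL(K)_{<k}\\
@VVV @VVV\\
K_k.\hs[k] @>>> \LL(K)_{<k+1}
\end{CD}
\]
is a pushout: the horizontal maps are bijective in dimension $k$, and the vertical maps are bijective in all other dimensions. This proves the first claim. For the second one, take $K=\square[n]$ and $k<n$.
\end{proof}

\begin{nota}
A functor $X:\hs\to\mathcal{C}$ is called a \emph{cotransverse object} of $\mathcal{C}$. When $\mathcal{C}$ is cocomplete, let $\widehat{X}(K)=\int^{[n]\in\hs}K_n.X([n])$. By the universal property of presheaf categories, $X\mapsto\widehat{X}$ is an equivalence from the cotransverse objects to the colimit-preserving functors $\hs^{op}\Set\to\mathcal{C}$. Its inverse is the restriction to the representables, written $F\mapsto F(\hs[*])$.
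\end{nota}

\section{Cotransverse topological cube and thresholds}
\label{sec-threshold}

\begin{defn}
For a cotransverse map $f=(f_1,\dots,f_n):[m]\to[n]$, define the continuous nondecreasing map $\TT(f):[0,1]^m\to[0,1]^n$ by
\[\TT(f)_i(x)=\max_{\epsilon\in f_i^{-1}(1)}\ \min\{x_j\mid\epsilon_j=1\},\]
with $\max\varnothing=0$ and $\min\varnothing=1$. For $m=n$, this is \cite[Definition~3.2]{DD}.
\end{defn}

\begin{prop} \label{T}
The assignment $f\mapsto\TT(f)$ is a functor $\hs\to\Top$. The map $\TT(f)$ extends $f$, it is the affine inclusion of a face when $f\in\square$, and
\[h(\TT(f)(x))=h(f(0_m))+h(x)\quad\text{for all }x\in[0,1]^m.\]
\end{prop}

\begin{proof}
For $0<s\leq1$, let $\tau_s(x)$ be the vertex whose $j$-th coordinate is $1$ exactly when $x_j\geq s$. Then $x=\int_0^1\tau_s(x)\,ds$, so a point is determined by its thresholds $\tau_s(x)$. The inequality $\TT(f)_i(x)\geq s$ says that $f_i(\epsilon)=1$ for some $\epsilon\leq\tau_s(x)$. As $f$ is nondecreasing, this means that $f_i(\tau_s(x))=1$. Hence
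\[\tau_s\circ\TT(f)=f\circ\tau_s.\]
Therefore $\tau_s\TT(g)\TT(f)=gf\tau_s=\tau_s\TT(gf)$ and $\tau_s\TT(\id)=\tau_s$ for all $s$, which proves functoriality. Integrating gives $\TT(f)(x)=\int_0^1f(\tau_s(x))\,ds$. The remaining claims follow from this formula, since $\tau_s$ fixes the vertices, since the maps of $\square$ are affine, and by \eqref{height}.
\end{proof}

By Proposition~\ref{factor}, $\TT$ is thus the cotransverse topological cube of \cite[Theorem~3.9]{DD}.

\begin{rem}
Proposition~\ref{T} also contains the metric theorem \cite[Theorem~3.16]{DD}. The Lawvere distance from $x$ to $y$ considered there is $h(y)-h(x)$ if $x\leq y$, and $\infty$ otherwise. Each $\TT(f)$ preserves the order and the differences of heights, hence all finite distances. In other words, it is a quasi-isometry.
\end{rem}

\section{\texorpdfstring{Natural $d$-path}{Natural d-path} and doubly stochastic matrix}
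\label{sec-birkhoff}

\begin{defn}
Let $\alpha<\beta$ in $[n]$ and $k=h(\beta)-h(\alpha)$. A \emph{natural $d$-path} from $\alpha$ to $\beta$ is a continuous nondecreasing map $\gamma:[0,k]\to[0,1]^n$ with $\gamma(0)=\alpha$, $\gamma(k)=\beta$ and $h(\gamma(t))=h(\alpha)+t$ for all $t$. Its \emph{length} is $k$. These paths form a space $N(\alpha,\beta)$ for the topology of uniform convergence. Concatenation without rescaling is a continuous associative operation
\[*:N(\alpha,v)\times N(v,\beta)\longrightarrow N(\alpha,\beta).\]
For $n\geq1$, put $N_n=N(0_n,1_n)$.
\end{defn}

\begin{prop} \label{basic}
Let $\alpha<\beta$ in $[m]$ and $k=h(\beta)-h(\alpha)$.
\begin{enumerate}
\item The space $N(\alpha,\beta)$ belongs to $\Top$ and is contractible.
\item For $f:[m]\to[n]$ cotransverse, the formula $f\cdot\gamma=\TT(f)\circ\gamma$ defines a continuous map $N(\alpha,\beta)\to N(f(\alpha),f(\beta))$. This action is functorial and preserves lengths and concatenations.
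\item The map $\eta\mapsto\delta_{\alpha,\beta}\cdot\eta$ is a homeomorphism $N_k\cong N(\alpha,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $N(\alpha,\beta)$ is a convex subset of a normed space, and it contains the straight path. It is therefore metrizable, locally path-connected and contractible. Assertion (2) follows from Proposition~\ref{T}. So does (3), because a nondecreasing path from $\alpha$ to $\beta$ stays in the face which is the image of $\TT(\delta_{\alpha,\beta})$.
\end{proof}

\begin{nota} \label{birkhoff}
Fix $n\geq1$. Let $\Sigma=\{a\in\mathbb{R}^n\mid a\geq0,\ h(a)=1\}$. The \emph{Birkhoff polytope} of doubly stochastic matrices is
\[B_n=\{(b^1,\dots,b^n)\in\Sigma^n\mid b^1+\dots+b^n=1_n\}.\]
Recording the increments of a path over the unit intervals defines a continuous map
\[\pi:N_n\longrightarrow B_n,\qquad\pi(\gamma)=\big(\gamma(k)-\gamma(k-1)\big)_{1\leq k\leq n}.\]
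For a vertex $v$ with $0_n<v<1_n$, put
\[N_n^v=\{\gamma\in N_n\mid\gamma(h(v))=v\},\qquad B_n^v=\{b\in B_n\mid b^1+\dots+b^{h(v)}=v\}.\]
Let $\de N_n=\bigcup_vN_n^v$ and $D_n=\bigcup_vB_n^v$, with the subspace topologies. Both are empty for $n=1$.
\end{nota}

The closed convex set $N_n^v=\pi^{-1}(B_n^v)$ consists of the paths which are concatenations at $v$. Thus $\de N_n=\pi^{-1}(D_n)$ is the set of decomposable paths. Each coordinate of $b^1+\dots+b^{h(v)}$ is a linear function which takes its values in $[0,1]$ on $B_n$, and each coordinate of $v$ is $0$ or $1$. Hence $B_n^v$ is a face of $B_n$, and $(B_n,D_n)$ is a finite CW-pair.

We now modify a path so as to give it prescribed increments. On a unit interval where the increment $a$ must become $b$, we follow the old path as long as it stays below $b$, and we send the overflow to the coordinates in which $b$ exceeds $a$. In what follows, the minimum $x\wedge y$ and the positive part $x^+$ are taken coordinatewise.

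\begin{lem} \label{theta}
For $a,b\in\Sigma$ and $0\leq c\leq a$, put $\theta(a,b,c)=c$ if $a=b$, and otherwise
\[\theta(a,b,c)=c\wedge b+\frac{h((c-b)^+)}{h((a-b)^+)}\,(b-a)^+.\]
Then $\theta$ is continuous, it is nondecreasing in $c$, and
\[\theta(a,b,0)=0,\qquad\theta(a,b,a)=b,\qquad h(\theta(a,b,c))=h(c).\]
\end{lem}

\begin{proof}
For $a=b$, the monotonicity and the three equalities are clear. Let $a\neq b$. Since $h(a)=h(b)$, we have $h((a-b)^+)=h((b-a)^+)>0$. The fraction is nondecreasing in $c$, and it takes the values $0$ at $c=0$ and $1$ at $c=a$. So $\theta$ is nondecreasing in $c$, $\theta(a,b,0)=0$, and $\theta(a,b,a)=a\wedge b+(b-a)^+=b$. Moreover,
\[h(\theta(a,b,c))=h(c\wedge b)+h((c-b)^+)=h(c).\]
Continuity is clear where $a\neq b$. At the points where $a=b$, it follows from the inequalities $0\leq\theta(a,b,c)-c\wedge b\leq(b-a)^+$, which hold everywhere.
\end{proof}

\begin{thm} \label{retract}
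There is a continuous map $\rho:B_n\times N_n\to N_n$ such that
\[\pi(\rho(b,\gamma))=b\quad\text{and}\quad\rho(\pi(\gamma),\gamma)=\gamma.\]
Consequently, the inclusion $\de N_n\subset N_n$ is a retract of $D_n\times N_n\subset B_n\times N_n$.
\end{thm}

\begin{proof}
Write $\pi(\gamma)=(a^1,\dots,a^n)$. For $1\leq k\leq n$ and $k-1\leq t\leq k$, put
\[\rho(b,\gamma)(t)=b^1+\dots+b^{k-1}+\theta\big(a^k,b^k,\gamma(t)-\gamma(k-1)\big).\]
By Lemma~\ref{theta}, this expression is continuous in $(b,\gamma,t)$, is nondecreasing in $t$, has height $t$, and goes from $b^1+\dots+b^{k-1}$ to $b^1+\dots+b^k$. The $n$ pieces therefore form a natural $d$-path from $0_n$ to $1_n$ with increments $b$. It depends continuously on $(b,\gamma)$, since $[0,n]$ is compact. It equals $\gamma$ when $b=\pi(\gamma)$, because $\theta(a,a,c)=c$.

The map $\gamma\mapsto(\pi(\gamma),\gamma)$ is thus a section of $\rho$. Since $\de N_n=\pi^{-1}(D_n)$, it takes $\de N_n$ into $D_n\times N_n$, and $\rho$ takes $D_n\times N_n$ into $\de N_n$.
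\end{proof}

\begin{cor} \label{mcof}
The inclusion $\de N_n\subset N_n$ is an m-cofibration of $\Top$.
\end{cor}

\begin{proof}
The ordinary products $D_n\times N_n$ and $B_n\times N_n$ are metrizable and locally path-connected, and so are their retracts. Theorem~\ref{retract} is therefore a statement in $\Top$.

Let $p:Y\to Z$ be a trivial m-fibration. By adjunction, $p_*:\TOP(N_n,Y)\to\TOP(N_n,Z)$ is a Hurewicz fibration. As $N_n$ is contractible, the inclusions of the constant maps $Y\to\TOP(N_n,Y)$ and $Z\to\TOP(N_n,Z)$ are homotopy equivalences, so $p_*$ is a weak homotopy equivalence. Hence the inclusion of CW-complexes $D_n\subset B_n$ has the left lifting property with respect to $p_*$. By adjunction, $D_n\times N_n\subset B_n\times N_n$ has the left lifting property with respect to $p$, and so does its retract $\de N_n\subset N_n$.
\end{proof}

\part{Comparison of the realizations}
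\label{part-rea}

\section{Realization functors}
\label{sec-rea}

A \emph{flow} $X$ is a small semicategory enriched over $\Top$. It has a set of states $X^0$, spaces of execution paths $\PP_{\alpha,\beta}X$, and an associative composition $*$. A poset is regarded as the flow with one execution path from $\alpha$ to $\beta$ if $\alpha<\beta$, and none otherwise. In this way the posets $[n]$ form a cotransverse flow $\{0<1\}^*$.

The category $\Flow$ has a q-model structure and an m-model structure \cite[Theorem~7.4]{six}. In both, the weak equivalences are the maps which are bijective on states and which induce weak homotopy equivalences on all spaces $\PP_{\alpha,\beta}$. The q-fibrations (resp.\ m-fibrations) are the maps which induce Serre (resp.\ Hurewicz) fibrations on these spaces. So trivial m-fibrations are trivial q-fibrations, and q-cofibrations are m-cofibrations. The q-model structure is cofibrantly generated \cite[Theorem~7.6]{six}. Hence $\Flow^{\hs}$ has a \emph{projective} q-model structure, whose weak equivalences and fibrations are defined objectwise \cite[Theorem~11.6.1]{Hirschhorn}.

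\begin{defn} \cite[Section~6]{DD}
Let $r\in\{q,m\}$. An \emph{r-realization functor} is a colimit-preserving functor $F:\hs^{op}\Set\to\Flow$ which takes each inclusion $\de\hs[n]\subset\hs[n]$ to an r-cofibration, and which comes with an objectwise weak equivalence of cotransverse flows
\[\varepsilon_F:F(\hs[*])\longrightarrow\{0<1\}^*.\]
A q-realization functor $F$ is \emph{cofibrant} if $F(\hs[*])$ is projective q-cofibrant.
\end{defn}

In particular, q-realization functors are m-realization functors. The functor $X\mapsto X^0$ preserves colimits: its right adjoint puts exactly one execution path from each state to each state. Since $[n]=\hs[n]_0$, the map $\varepsilon_F$ induces a natural bijection $F(K)^0\cong K_0$, by which we identify the two sets.

\begin{prop} \label{exists}
There exists a cofibrant q-realization functor.
\end{prop}

\begin{proof}
Let $C\to\{0<1\}^*$ be a projective q-cofibrant replacement. It suffices to show that $\widehat{C}$ takes every inclusion $K\subset L$ to a q-cofibration. For a flow $Y$, let $Y^K$ be the cotransverse flow $[n]\mapsto Y^{K_n}$. Maps $\widehat{C}(K)\to Y$ correspond naturally to maps $C\to Y^K$.

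Let $p:Y\to Z$ be a trivial q-fibration. A commutative square from $\widehat{C}(K)\to\widehat{C}(L)$ to $p$ is then a map $C\to Y^K\times_{Z^K}Z^L$, and a diagonal of the square is a lift of this map along
\[Y^L\longrightarrow Y^K\times_{Z^K}Z^L.\]
At $[n]$, the latter is $\id\times p^S:Y^{K_n}\times Y^S\to Y^{K_n}\times Z^S$ with $S=L_n\setminus K_n$. This is a product of trivial q-fibrations, hence a trivial q-fibration. The lift exists because $C$ is projective q-cofibrant.
\end{proof}

The next statement is \cite[Theorem~8.7]{six}. The proof below needs no cell decomposition.

\begin{prop} \label{paths}
If $X$ is an m-cofibrant flow, then each space $\PP_{\alpha,\beta}X$ is m-cofibrant.
\end{prop}

\begin{proof}
For a space $Z$, let $E(Z)=|\Sing Z|\times_Z\TOP([0,1],Z)$ be the mapping path space of $|\Sing Z|\to Z$. It is homotopy equivalent to $|\Sing Z|$, hence m-cofibrant. By (B), evaluation at the free end is a natural trivial m-fibration $E(Z)\to Z$, and $E$ preserves finite products. Applying $E$ to each space of execution paths therefore gives a flow $E(X)$ with the same states as $X$, and a trivial m-fibration of flows $E(X)\to X$. This map has a section because $X$ is m-cofibrant. Thus $\PP_{\alpha,\beta}X$ is a retract of the m-cofibrant space $E(\PP_{\alpha,\beta}X)$.
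\end{proof}

\begin{thm} \label{compare}
Let $F$ be a cofibrant q-realization functor and $G$ an m-realization functor. There is a natural transformation $\mu:F\Rightarrow G$ such that each $\mu_K$ is the identity of $K_0$ on states. For $K$ cofibrant and $\alpha,\beta\in K_0$, the map $\PP_{\alpha,\beta}F(K)\to\PP_{\alpha,\beta}G(K)$ is a homotopy equivalence of m-cofibrant spaces.
\end{thm}

\begin{proof}
The map $\varepsilon_G$ is an objectwise trivial q-fibration, because every map to a space with at most one point is a Serre fibration. So there is a map $\mu:F(\hs[*])\to G(\hs[*])$ with $\varepsilon_G\mu=\varepsilon_F$. It is an objectwise weak equivalence by the two-out-of-three property. It extends to a natural transformation $\mu:F\Rightarrow G$, which is the identity on states since it is so on the representables.

Both functors take cell attachments to m-cofibrations, and therefore cofibrant symmetric transverse sets to m-cofibrant flows. Call $K$ \emph{good} if it is cellular and $\mu_K$ is a weak equivalence. We have:
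\begin{itemize}
\item[$(*)$] If $K$ is built from cells whose boundaries $\de\hs[k]$ are all good, then $K$ is good.
\end{itemize}
Indeed, argue by transfinite induction along the cell decomposition, starting from $\varnothing$. The first case of (C), applied to the images of the span $K'\leftarrow\de\hs[k]\to\hs[k]$, handles the attachment of a cell to a good stage $K'$. The second case of (C) handles the limit stages.

By Proposition~\ref{cells}, $(*)$ and induction on $n$, every $\de\hs[n]$ is good. By $(*)$ again, every cellular $K$ is good. Passing to retracts, $\mu_K$ is a weak equivalence of m-cofibrant flows for every cofibrant $K$. Proposition~\ref{paths} and (A) give the conclusion.
\end{proof}

\section{The natural realization}
\label{sec-nat}

\begin{defn} \label{def-nat}
The flow $\NN[n]$ has the set of states $[n]$. Its space of execution paths from $\alpha$ to $\beta$ is $N(\alpha,\beta)$ if $\alpha<\beta$, and is empty otherwise. Composition is concatenation. By Proposition~\ref{basic}(2), these flows form a cotransverse flow $\NN$. The \emph{natural realization} is the functor $|-|_{nat}=\widehat{\NN}$.
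\end{defn}

This is the functor of \cite[Section~7]{DD}. Indeed, identify $N(\alpha,\beta)$ with $N_k$ by Proposition~\ref{basic}(3). A cotransverse map $f$ then acts on $N_k$ by $\TT(\psi)$, where $f\delta_{\alpha,\beta}=\delta_{f(\alpha),f(\beta)}\psi$ is the factorization of Proposition~\ref{factor}, and this is how the action is defined there. The natural realization of precubical sets \cite[Definition~5.3]{natural} is the colimit-preserving extension of the restriction of $\NN$ to $\square$.

\begin{prop} \label{boundary}
For all $n\geq0$, the map $|\de\hs[n]|_{nat}\to|\hs[n]|_{nat}$ is an m-cofibration.
\end{prop}

\begin{proof}
Let $p:Y\to Z$ be a trivial m-fibration of flows. By the universal property of the coend, a lifting problem against $p$ consists of a map $w:\NN[n]\to Z$ and of maps $u_f:\NN[k]\to Y$, one for each cotransverse $f:[k]\to[n]$ with $k<n$, such that
\[u_{fg}=u_f\circ\NN(g)\quad\text{and}\quad p\circ u_f=w\circ\NN(f).\]
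We need a map of flows $\ell:\NN[n]\to Y$ with $p\circ\ell=w$ and $\ell\circ\NN(f)=u_f$ for all such $f$. On states, $p$ is bijective, and $\ell=p^{-1}w$ satisfies both conditions. This settles the case $n=0$. Let $n\geq1$. An execution path of $\NN[n]$ either belongs to $N_n$ or has length less than $n$. In the second case we call it \emph{short}.

\emph{Short paths.} By Proposition~\ref{basic}(3), a short path can be written uniquely as $\delta\cdot\eta$ with $\delta\in\square([j],[n])$, $j<n$ and $\eta\in N_j$. Put $\ell(\delta\cdot\eta)=u_\delta(\eta)$. This is continuous on each space of short paths, and it lifts $w$. Let $f:[k]\to[n]$ be cotransverse with $k<n$, and let $\gamma$ be an execution path of $\NN[k]$. Write $\gamma=\delta'\cdot\eta$ with $\delta'\in\square$ and $\eta\in N_j$, and factor $f\delta'=\delta\psi$ by Proposition~\ref{factor}. Then $\psi\cdot\eta\in N_j$, and
\[\ell(f\cdot\gamma)=u_\delta(\psi\cdot\eta)=u_{\delta\psi}(\eta)=u_{f\delta'}(\eta)=u_f(\gamma).\]
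So $\ell\circ\NN(f)=u_f$. In particular, $\ell$ preserves every concatenation whose result is short: such a concatenation takes place in a proper face $\delta$, and $u_\delta$ is a map of flows.

\emph{Paths of $\de N_n$.} For $\gamma\in N_n^v$, cut $\gamma=\gamma'*\gamma''$ at $v$ and put $\ell(\gamma)=\ell(\gamma')*\ell(\gamma'')$. Two different cuts split $\gamma$ as $\gamma_1*\gamma_2*\gamma_3$. Since $\gamma_1*\gamma_2$ and $\gamma_2*\gamma_3$ are short, both cuts give $\ell(\gamma_1)*\ell(\gamma_2)*\ell(\gamma_3)$. Hence $\ell$ is well defined on $\de N_n$. It is continuous, being so on each of the finitely many closed convex sets $N_n^v$. It lifts $w$ because $p$ and $w$ are maps of flows.

\emph{Paths of $N_n$.} We have obtained a commutative square of spaces
\[
\begin{CD}
\de N_n @>{\ell}>> \PP_{\ell(0_n),\ell(1_n)}Y\\
@VVV @VV{p}V\\
N_n @>{w}>> \PP_{w(0_n),w(1_n)}Z.
\end{CD}
\]
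It has a diagonal by Corollary~\ref{mcof}, and we take this diagonal as the definition of $\ell$ on $N_n$. Every concatenation in $\NN[n]$ is short or belongs to $\de N_n$. Therefore $\ell$ is a map of flows, and it solves the lifting problem.
\end{proof}

We can now prove the main theorem.

\begin{thm} \label{main}
The functor $|-|_{nat}$ is an m-realization functor, and $|\LL(-)|_{nat}$ is isomorphic to the natural realization of precubical sets. For every q-realization functor $|-|_q$, there are an m-realization functor $F$ and natural transformations
\[|-|_q\Longleftarrow F\Longrightarrow|-|_{nat}\]
which are bijective on states and have the following property. For every cofibrant symmetric transverse set $K$, in particular for every $K$ in the image of $\LL$, and for all $\alpha,\beta\in K_0$, the natural maps
\[\PP_{\alpha,\beta}|K|_q\longleftarrow\PP_{\alpha,\beta}F(K)\longrightarrow\PP_{\alpha,\beta}|K|_{nat}\]
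are homotopy equivalences of m-cofibrant spaces. Any cofibrant q-realization functor can serve as $F$. In particular, one can take $F=|-|_q$ when $|-|_q$ is cofibrant.
\end{thm}

\begin{proof}
The functor $|-|_{nat}$ preserves colimits by construction. The map $\NN\to\{0<1\}^*$ which is the identity on states is an objectwise weak equivalence by Proposition~\ref{basic}(1). With Proposition~\ref{boundary}, this shows that $|-|_{nat}$ is an m-realization functor. The functor $|\LL(-)|_{nat}$ preserves colimits and takes $\square[n]$ to $\NN[n]$, naturally in $[n]\in\square$. It is therefore the natural realization of precubical sets.

Let $F$ be any cofibrant q-realization functor. There is one by Proposition~\ref{exists}. Both $F$ and $|-|_q$ are m-realization functors. Apply Theorem~\ref{compare} once with $G=|-|_q$ and once with $G=|-|_{nat}$. Finally, the symmetric transverse sets in the image of $\LL$ are cofibrant by Proposition~\ref{cells}.
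\end{proof}

\begin{rem}
All proofs remain valid when $\hs$ is replaced by a subcategory which contains $\square$ and which contains the factor $\psi$ of Proposition~\ref{factor} for each of its maps. These subcategories are the thick categories of cubes of \cite{thick}. The same argument therefore gives the comparison theorem of that paper, and, for $\square$ itself, the precubical result \cite[Theorem~5.9]{natural}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CSW}
J.~D. Christensen, G.~Sinnamon, and E.~Wu.
\newblock The $D$-topology for diffeological spaces.
\newblock {\em Pacific J. Math.}, 272(1):87--110, 2014.

\bibitem{Cole}
M.~Cole.
\newblock Mixing model structures.
\newblock {\em Topology Appl.}, 153(7):1016--1032, 2006.

\bibitem{Gambino}
N.~Gambino.
\newblock Weighted limits in simplicial homotopy theory.
\newblock {\em J. Pure Appl. Algebra}, 214(7):1193--1199, 2010.

\bibitem{symcub}
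P.~Gaucher.
\newblock Combinatorics of labelling in higher-dimensional automata.
\newblock {\em Theor. Comput. Sci.}, 411(11-13):1452--1483, 2010.

\bibitem{leftproper}
P.~Gaucher.
\newblock Left properness of flows.
\newblock {\em Theory Appl. Categ.}, 37(19):562--612, 2021.

\bibitem{six}
P.~Gaucher.
\newblock Six model categories for directed homotopy.
\newblock {\em Categ. Gen. Algebr. Struct. Appl.}, 15(1):145--181, 2021.

\bibitem{DD}
P.~Gaucher.
\newblock Directed degeneracy maps for precubical sets, 2022.
\newblock arXiv:2209.02667.

\bibitem{natural}
P.~Gaucher.
\newblock Comparing cubical and globular directed paths.
\newblock {\em Fund. Math.}, 262(3):259--286, 2023.

\bibitem{thick}
P.~Gaucher.
\newblock Towards a theory of natural directed paths.
\newblock {\em Compositionality}, 7(6), 2025.

\bibitem{cdirect}
P.~Gaucher.
\newblock C-direct categories and branching spaces, 2026.
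\newblock arXiv:2606.20409.

\bibitem{Hirschhorn}
P.~S. Hirschhorn.
\newblock {\em Model categories and their localizations}.
\newblock American Mathematical Society, Providence, RI, 2003.

\bibitem{Hovey}
M.~Hovey.
\newblock {\em Model categories}.
\newblock American Mathematical Society, Providence, RI, 1999.

\bibitem{HS}
W.~Hurewicz and N.~E. Steenrod.
\newblock Homotopy relations in fibre spaces.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 27:60--64, 1941.

\bibitem{Lovasz}
L.~Lov\'asz.
\newblock Submodular functions and convexity.
\newblock In {\em Mathematical programming: the state of the art}, pages 235--257. Springer, Berlin, 1983.

\bibitem{trace}
M.~Raussen.
\newblock Trace spaces in a pre-cubical complex.
\newblock {\em Topology Appl.}, 156(9):1718--1728, 2009.

\bibitem{taming}
M.~Raussen.
\newblock Strictifying and taming directed paths in Higher Dimensional Automata, 2020.
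\newblock arXiv:2006.05797.

\bibitem{Shulman}
M.~Shulman.
\newblock Reedy categories and their generalizations, 2015.
\newblock arXiv:1507.01065.

\bibitem{stack}
P.~D. Wendt, E.~J. Coyle, and N.~C. Gallagher.
\newblock Stack filters.
\newblock {\em IEEE Trans. Acoust. Speech Signal Process.}, 34(4):898--911, 1986.

\bibitem{Z}
K.~Ziemia\'nski.
\newblock Spaces of directed paths on pre-cubical sets II.
\newblock {\em J. Appl. Comput. Topol.}, 4(1):45--78, 2020.

\end{thebibliography}

\end{document}
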